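\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\allpub}{[\bullet]}
\newcommand{\allcoal}[1]{[\!\langle #1\rangle\!]}
\newcommand{\susp}{\widehat{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\imp}{\rightarrow}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\fcentre}{\mathit{centre}}
\newcommand{\flocal}{\mathit{local}}
\newcommand{\fhub}{\mathit{hub}}
\newcommand{\fdetour}{\mathit{detour}}
\newcommand{\col}{\mathit{col}}

\title{A Short Proof of the Undecidability of\\ Quantified Announcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
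\maketitle

\begin{abstract}
{\AA}gotnes, van Ditmarsch and French proved that satisfiability in arbitrary
public announcement logic (APAL), group announcement logic (GAL) and coalition
announcement logic (CAL) is undecidable for two or more agents, and decidable
for one. This paper gives a short, self-contained proof of their theorem. One
formula, with one occurrence of a quantifier, reduces the tiling problem to all
three logics. The quantifier serves only to derive two schemata of ordinary
epistemic logic, from which a tiling follows by a short induction. The proof
uses no bisimulations and keeps no account of modal depth. It also applies to
GAL restricted to any one non-empty group, and to satisfiability in finite
models.
\end{abstract}

\section{Introduction}

Multi-agent epistemic logic remains decidable when public announcements are
added to it, because they can be translated away \cite{plaza}. The situation
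changes once a formula can speak about \emph{all} announcements. {\AA}gotnes,
van Ditmarsch and French \cite{adf} showed that the three standard logics of
this kind are undecidable as soon as there are two agents. We give a simpler
proof of that result.

\paragraph*{APAL, GAL and CAL}
The logics differ in the announcements over which they quantify. In APAL
\cite{apal} any true epistemic formula may be announced. In GAL
\cite{cal,gal} each member of a given group announces something that she knows.
In CAL \cite{cal} the agents outside the group make announcements of their own
at the same time.

\paragraph*{Earlier proofs}
Undecidability was first proved, with five agents, for APAL in \cite{fd} and
for GAL in \cite{adf14}. To our knowledge the only earlier proof of the full
two-agent theorem is that of \cite{adf}, whose 2024 version repairs an error in
the GAL case found by Yuta Asami. That proof develops $n$-bisimulations and
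their characteristic formulas, and establishes a separate grid lemma for each
logic. It then assembles a tiling from approximately equal worlds, while
tracking the depth to which they agree. Galimullin and Kuijer \cite{gk} obtain
a tighter grid, and $\Sigma^1_1$-hardness, but they use three agents and a
common knowledge operator, so their result does not imply the theorem.

\paragraph*{Example}
The following example, adapted from \cite{adf}, contains the only mechanism we
need. Suppose that $\allpub(\susp_b p\imp\susp_a p)$ holds at a world where $p$
is false. For any epistemic formula $\chi$ we may announce $p\imp\chi$, which
deletes exactly the $p$-worlds that falsify $\chi$. So, before the announcement,
\[
  \susp_b(p\land\chi)\imp\susp_a(p\land\chi)
\]
was true. One quantified formula thus yields a whole schema of epistemic
formulas. In \cite{adf} such a schema is converted into a statement about
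$n$-bisimilar worlds. Here we keep the schema and reason with its instances.

\paragraph*{Results in the paper}
We prove the theorem of \cite{adf} in full (Theorem~\ref{main}). Three changes
make the proof short.
\begin{enumerate}
\item The formula under the quantifier holds in \emph{every} submodel of the
intended model, while the converse direction uses only announcements by
\emph{one} agent. All three quantifiers lie between these extremes, so there is
no case distinction between the logics.
\item We transfer formulas from one part of a model to another, and never
compare or identify worlds. We need not even show that neighbours or tiles are
unique.
\item A finite column of tiles is described by a single epistemic formula, and
substituting such formulas into a schema produces the next column.
\end{enumerate}
The reduction also shows that one quantifier occurrence suffices, that any one
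non-empty group suffices for GAL, and that satisfiability in finite models is
undecidable (Corollary~\ref{finite}).

Much of the encoding is inherited. The model with five worlds per tile and
linked centres, the four-valued checkerboard, and the guarding of announcements
by an atom all come from \cite{adf}. Our formulas $\fhub$ and $\fdetour$ are
variants of the formulas $\mathit{ck}$ and $\mathit{cyc}$ of that paper.
Directional modalities, and the verification of a quantified formula in
arbitrary submodels, are used in \cite{gk}. Overseeing a whole grid from one
world is the spy-point technique of hybrid logic \cite{bs}, and the schema of
Lemma~\ref{detour} is a relative of the Church--Rosser axiom for products of
modal logics \cite{gkwz}. The only results assumed in the proof of
Theorem~\ref{main} are Berger's theorem and K\H{o}nig's lemma.

\paragraph*{Overview of the paper}
Sections~\ref{sec.syntax} and~\ref{sec.tilings} fix the logics and the tiling
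problem. Section~\ref{sec.grid} gives the formula and derives the two schemata.
Section~\ref{sec.undec} proves the theorem, and Section~\ref{sec.future} notes
the limits of the method.

\section{Syntax and semantics}\label{sec.syntax}

Fix a finite non-empty set $A$ of agents and a countably infinite set $P$ of
atoms. The formulas of epistemic logic, $\EL$, are given by
\[
  \phi ::= p \mid \neg\phi \mid (\phi\land\phi) \mid K_i\phi
  \qquad (p\in P,\ i\in A),
\]
and $\susp_i\phi$ abbreviates $\neg K_i\neg\phi$. The logics APAL, GAL and CAL
add the operators $\allpub$, $[G]$ and $\allcoal{G}$ respectively, where
$G\subseteq A$. Our results hold whether or not the languages also contain the
public announcement operators $[\psi]$. We write $\EL^G$ for the set of formulas
$\bigwedge_{i\in G}K_i\phi_i$ with all $\phi_i\in\EL$, so that
$\EL^\emptyset=\{\top\}$.

A \emph{model} $M=(S,\sim,V)$ has a non-empty set $S$ of worlds, an equivalence
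relation $\sim_i$ on $S$ for each agent $i$, and a valuation $V:P\to\wp(S)$. A
\emph{$p$-world} is an element of $V(p)$. A \emph{submodel} is obtained by
restricting the relations and the valuation to a non-empty subset of $S$, and
$M^\psi$ is the restriction to the worlds that satisfy $\psi$. Atoms and Boolean
connectives are interpreted as usual, and
\[
\begin{array}{lcl}
M_s\models K_i\phi &\text{iff}& M_t\models\phi \text{ for all } t\sim_i s,\\[2pt]
M_s\models[\psi]\phi &\text{iff}& M_s\models\psi \text{ implies } M^\psi_s\models\phi,\\[2pt]
M_s\models\allpub\phi &\text{iff}& M_s\models[\psi]\phi \text{ for all } \psi\in\EL,\\[2pt]
M_s\models[G]\phi &\text{iff}& M_s\models[\psi]\phi \text{ for all } \psi\in\EL^G,\\[2pt]
M_s\models\allcoal{G}\phi &\text{iff}& \text{for each } \psi\in\EL^G \text{ there is }
   \psi'\in\EL^{A\setminus G}, \text{ true at } s,\\
&& \text{such that } M_s\models[\psi\land\psi']\phi.
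\end{array}
\]
A formula is \emph{satisfiable} if it is true at some world of some
model.\footnote{The clause for $\allcoal{G}$ is equivalent to the usual one, as
in \cite{gk}. The clause printed in \cite{adf} does not require $\psi'$ to be
true. The two agree for $G=A$, which is the only case used in our reduction. For
$G\neq A$ the printed clause makes $\allcoal{G}\phi$ valid, so
Lemma~\ref{single} also holds under either reading.}

Except where a single agent is explicitly assumed, $a$ and $b$ are two distinct
agents, and $\Q$ stands for any one of the operators
\[
  \allpub,\qquad [G]\ \text{ with } b\in G,\qquad \allcoal{A}.
\]
The next lemma is all that we shall use about $\Q$.

\begin{lemma}\label{Q}
Let $s$ be a world of a model $M$.
\begin{enumerate}
\item[\rm(Q1)] If $N_s\models\phi$ for every submodel $N$ of $M$ containing $s$,
then $M_s\models\Q\phi$.
\item[\rm(Q2)] If $M_s\models\Q\phi$, then $M_s\models[K_b\psi]\phi$ for every
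$\psi\in\EL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\EL^\emptyset=\{\top\}$, the operator $\allcoal{A}$ has the same meaning
as $[A]$. So in each case $\Q\phi$ says that $\phi$ holds after every true
announcement from a certain set, and this gives (Q1). For $\allpub$ the set
contains $K_b\psi$. For a group containing $b$ it contains the equivalent
formula in which every other member $i$ contributes $K_i\top$. This gives (Q2).
\end{proof}

\section{Tilings}\label{sec.tilings}

Let $D$ consist of the four \emph{directions} $r=(1,0)$, $\ell=(-1,0)$,
$u=(0,1)$ and $d=(0,-1)$, and let $\bar e=-e$ be the direction opposite to $e$.

\begin{definition}
A \emph{tile} $\gamma$ assigns a colour $\gamma^e$ to each $e\in D$. A finite
set $\Gamma$ of tiles \emph{tiles} a region $R\subseteq\Z^2$ if there is a map
$\lambda:R\to\Gamma$ such that $\lambda(x)^e=\lambda(x+e)^{\bar e}$ whenever
$e\in D$ and $x,x+e\in R$. By symmetry it suffices to check this for
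$e\in\{r,u\}$.
\end{definition}

\begin{theorem}[Berger \cite{berger}]\label{berger}
The problem whether a given finite set of tiles tiles $\Z^2$ is co-RE complete.
\end{theorem}

If $\Gamma$ tiles arbitrarily large finite squares, then it tiles $\Z^2$.
Indeed, the tilings of the squares $\{-n,\dots,n\}^2$, ordered by extension
above the empty tiling, then form an infinite, finitely branching tree. By
K\H{o}nig's lemma this tree has an infinite branch.

We shall record with each tile the parity of its position. A \emph{label} is an
element of $L=\Gamma\times(\Z/2\Z)^2$, and its second component is its
\emph{parity}. For $e\in D$ define a relation $F_e$ (``fits in direction $e$'')
on $L$ by
\[
  (\gamma,\pi)\,F_e\,(\delta,\rho)
  \quad\text{iff}\quad
  \gamma^e=\delta^{\bar e}\ \text{ and }\ \rho\equiv\pi+e \pmod 2 .
\]

\section{The grid-like structure}\label{sec.grid}

Fix $\Gamma$, and regard the directions and the labels as distinct atoms. In any
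model, call the equivalence classes of $\sim_b$ \emph{cells}. A cell
\emph{carries} a label $p$ if it contains a $p$-world. For cells $X$ and $Y$,
write $X\step{e}Y$ if some $e$-world of $X$ is $\sim_a$-related to some
$\bar e$-world of $Y$. Note that $X\step{e}Y$ if and only if $Y\step{\bar e}X$.

Figure~\ref{fig} shows the intended model, in which a cell has one world for
each direction and a centre that bears its label. In an arbitrary model a cell
may carry several labels and have several neighbours in one direction. This will
do no harm.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75,inner sep=2pt]
\foreach \cell/\x/\y in {Y/0/0,X/3.6/0,Z/0/3.6,W/3.6/3.6}{
  \begin{scope}[shift={(\x,\y)}]
    \draw[dashed,rounded corners] (-1.35,-1.35) rectangle (1.35,1.35);
    \node at (-.92,.92) {$\cell$};
    \node at (0,0) {$\ast$};
    \node (r\cell) at (.95,0) {$r$};
    \node (l\cell) at (-.95,0) {$\ell$};
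    \node (u\cell) at (0,.95) {$u$};
    \node (d\cell) at (0,-.95) {$d$};
  \end{scope}}
\draw[thick] (lX) -- (rY);
\draw[thick] (uY) -- (dZ);
\draw[thick] (rZ) -- (lW);
\draw[thick] (uX) -- (dW);
\end{tikzpicture}
\caption{Four cells of the intended model. Solid lines are $a$-links, and all
centres $\ast$ are $a$-related as well. The detour from $X$ through $Y$ and $Z$
ends in the cell above $X$.}\label{fig}
\end{figure}

A \emph{cell formula} is a Boolean combination of formulas $K_b\phi$ with
$\phi\in\EL$. A cell formula $\chi$ has the same truth value at all worlds of a
cell $X$, and we write $X\models\chi$ if it is true there. For $\phi\in\EL$ we
define the cell formulas
\[
  \Diamond_e\phi=\susp_b\bigl(e\land\susp_a(\bar e\land\susp_b\phi)\bigr),
  \qquad \Box_e\phi=\neg\Diamond_e\neg\phi .
\]
Thus $X\models\Diamond_e\phi$ if and only if $\phi$ is true at some world of
some cell $Y$ with $X\step{e}Y$.

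The reduction sends $\Gamma$ to the formula
\[
  \Phi_\Gamma=K_a\bigl(\fcentre\land\flocal\land\Q(\fhub\land\fdetour)\bigr),
\]
where, with $e$ ranging over $D$ and $p,q$ over $L$,
\begin{align*}
\fcentre &= \bigvee_{p} p,\\
\flocal &= \bigwedge_{e}\Bigl(\Diamond_e\top\ \land\ \Box_e\susp_b\,\fcentre\ \land
     \bigwedge_{(p,q)\notin F_e}(\susp_b p\imp\Box_e\neg q)\Bigr),\\
\fhub &= \bigwedge_{e,\,p}\bigl(\Diamond_e p\imp\susp_a p\bigr),\\
\fdetour &= \bigwedge_{p}\Bigl(\bigl(\susp_b u\land
     \Diamond_\ell\Diamond_u\Diamond_r(p\land\susp_b d)\bigr)\imp\Diamond_u p\Bigr).
\end{align*}
The cell formula $\flocal$ holds in $X$ exactly when, for every direction $e$:
\begin{enumerate}
\item[(L1)] there is a cell $Y$ with $X\step{e}Y$ (so $X$ contains an $e$-world);
\item[(L2)] every such $Y$ carries a label;
\item[(L3)] if $X\step{e}Y$, $X$ carries $p$ and $Y$ carries $q$, then $p\,F_e\,q$.
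\end{enumerate}

We make announcements of only one kind. For a label $p$ and a cell formula
$\chi$, the following is immediate from the semantics.
\begin{enumerate}
\item[($\dagger$)] Announcing $K_b(p\imp\chi)$ deletes the cells that carry $p$
and falsify $\chi$. All other cells survive whole, and keep their atoms and the
relations $\step{e}$ among them.
\end{enumerate}

For the rest of this section suppose that $M_s\models\Phi_\Gamma$. The notation
$X\models\chi$ always refers to $M$ itself. A \emph{hub cell} is a cell
containing a world $v\sim_a s$. Every such $v$ satisfies $\fcentre$, $\flocal$
and $\Q(\fhub\land\fdetour)$. A cell is \emph{reachable} if it can be reached
from a hub cell by zero or more steps $\step{e}$, in any directions.

\begin{lemma}\label{hub}
A cell formula that holds in all hub cells holds in all reachable cells. In
particular, every reachable cell satisfies $\flocal$ and carries a label.
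\end{lemma}

\begin{proof}
It suffices to show that if a cell formula $\theta$ holds in all hub cells, then
so does $\Box_e\theta$. For then, by iteration, so does every formula
$\Box_{e_1}\cdots\Box_{e_n}\theta$.

Suppose instead that $X$ is a hub cell, $X\step{e}Y$ and $Y\models\neg\theta$.
Take $v\in X$ with $v\sim_a s$. By (L2) for $X$, the cell $Y$ carries a label
$p$. By (L3), $X$ does not carry $p$, since labels that fit have different
parities. Let $\alpha=K_b(p\imp\neg\theta)$. By ($\dagger$) both $X$ and $Y$
survive the announcement of $\alpha$, so $M^\alpha_v\models\Diamond_e p$. By
(Q2) we have $M^\alpha_v\models\fhub$, so some $p$-world $w\sim_a v$ survives.
The cell of $w$ is a hub cell, and by ($\dagger$) it satisfies $\neg\theta$.
This is a contradiction.

For the last sentence of the lemma, take the cell formula
$\flocal\land\susp_b\,\fcentre$.
\end{proof}

\begin{lemma}\label{detour}
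For every cell formula $\chi$, every reachable cell satisfies
\[
  \Diamond_\ell\Diamond_u\Diamond_r\chi\imp\Diamond_u\chi .
\]
\end{lemma}

\begin{proof}
The implication is itself a cell formula, so by Lemma~\ref{hub} we need only
prove it for a hub cell $X$. Take $v\in X$ with $v\sim_a s$, and suppose that
\[
  X\step{\ell}Y\step{u}Z\step{r}W \qquad\text{and}\qquad W\models\chi .
\]
These four cells are reachable, so they satisfy $\flocal$ and carry labels.
However we choose one label from each, by (L3) the parities have the form $\pi$,
$\pi+(1,0)$, $\pi+(1,1)$, $\pi+(0,1)$, and so are distinct. Fix a label $p$
carried by $W$. It follows that none of $X,Y,Z$ carries $p$.

Let $\alpha=K_b(p\imp\chi)$. By ($\dagger$) all four cells survive the
announcement of $\alpha$. By (L1), $X$ contains a $u$-world and $W$ contains a
$d$-world. Hence
\[
  M^\alpha_v\models\susp_b u\land\Diamond_\ell\Diamond_u\Diamond_r(p\land\susp_b d).
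\]
By (Q2) we have $M^\alpha_v\models\fdetour$, and so
$M^\alpha_v\models\Diamond_u p$. Thus some surviving cell $W'$ with
$X\step{u}W'$ carries $p$. By ($\dagger$) we have $W'\models\chi$, and therefore
$X\models\Diamond_u\chi$.
\end{proof}

\section{Undecidability}\label{sec.undec}

We now show that $\Phi_\Gamma$ is satisfiable exactly when $\Gamma$ tiles the
plane. The first direction needs no further announcements.

\begin{lemma}\label{sat2tile}
If $\Phi_\Gamma$ is satisfiable, then $\Gamma$ tiles $\Z^2$.
\end{lemma}

\begin{proof}
Let $M_s\models\Phi_\Gamma$. By Lemma~\ref{hub}, every reachable cell carries a
label and satisfies (L1) and (L3). Describe columns of labels by the cell
formulas
\[
  \col(p_0)=\susp_b p_0,\qquad
  \col(p_0,\dots,p_n)=\susp_b p_0\land\Diamond_u\col(p_1,\dots,p_n).
\]

\emph{Claim. If $X$ is reachable, $X\step{r}Y$ and $X\models\col(p_0,\dots,p_n)$,
then $Y\models\col(q_0,\dots,q_n)$ for some labels $q_j$ such that
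$p_j\,F_r\,q_j$ for all $j\le n$.}

\smallskip
We use induction on $n$. Let $q_0$ be any label carried by $Y$. Then
$p_0\,F_r\,q_0$ by (L3), which settles the case $n=0$. If $n>0$, there is $X'$
with $X\step{u}X'$ and $X'\models\col(p_1,\dots,p_n)$, and by (L1) there is $Y'$
with $X'\step{r}Y'$. By the induction hypothesis $Y'$ satisfies a formula
$\chi=\col(q_1,\dots,q_n)$ with $p_j\,F_r\,q_j$ for $1\le j\le n$. The path
\[
  Y\step{\ell}X\step{u}X'\step{r}Y'
\]
shows that $Y\models\Diamond_\ell\Diamond_u\Diamond_r\chi$. By
Lemma~\ref{detour} we get $Y\models\Diamond_u\chi$, and so
$Y\models\col(q_0,\dots,q_n)$. This proves the claim.

\smallskip
Now fix $n$, and let $X_0$ be the cell of $s$. Taking $n$ steps upwards from
$X_0$ and choosing a label in each cell, we find a formula
$\col(p_{0,0},\dots,p_{0,n})$ that holds in $X_0$. Choose cells
$X_0\step{r}X_1\step{r}\cdots\step{r}X_n$. Applying the claim $n$ times gives
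labels $p_{i,j}$, for $0\le i,j\le n$, such that
$X_i\models\col(p_{i,0},\dots,p_{i,n})$, and $p_{i,j}\,F_r\,p_{i+1,j}$ for
$i<n$. Each of these column formulas is witnessed by an upward path of reachable
cells, so (L3) also gives $p_{i,j}\,F_u\,p_{i,j+1}$ for $j<n$. The first
components of the $p_{i,j}$ therefore form a tiling of $\{0,\dots,n\}^2$. Since
$n$ was arbitrary, $\Gamma$ tiles $\Z^2$.
\end{proof}

\begin{lemma}\label{tile2sat}
If $\Gamma$ tiles $\Z^2$, then $\Phi_\Gamma$ is satisfiable.
\end{lemma}

\begin{proof}
Given a tiling $\lambda$, define a model $M$ on $\Z^2\times(D\cup\{\ast\})$ as
follows.
\begin{itemize}
\item The classes of $\sim_b$ are the sets $C_x=\{x\}\times(D\cup\{\ast\})$.
\item The classes of $\sim_a$ are the pairs $\{(x,e),(x+e,\bar e)\}$ for
$e\in D$, and the set $\Z^2\times\{\ast\}$ of all \emph{centres}. Any further
agents have the identity relation.
\item The only atom true at $(x,e)$ is $e$, and the only atom true at $(x,\ast)$
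is the label $(\lambda(x),\,x\bmod 2)$.
\end{itemize}
Then $C_x\step{e}C_y$ if and only if $y=x+e$. As $\lambda$ is a tiling, every
centre satisfies $\fcentre\land\flocal$. Now let $v=(x,\ast)$ be a centre, and
let $N$ be any submodel containing $v$.

If $N_v\models\Diamond_e p$ for a label $p$, then $N$ contains a $p$-world. That
world is a centre, so $N_v\models\susp_a p$. Hence $N_v\models\fhub$.

Suppose that
$N_v\models\susp_b u\land\Diamond_\ell\Diamond_u\Diamond_r(p\land\susp_b d)$.
The first conjunct shows that $(x,u)$ is in $N$. Since $\ell+u+r=u$, the second
shows that $(x+u,\ast)$ and $(x+u,d)$ are in $N$, and that $p$ is true at
$(x+u,\ast)$. So the path
\[
  v\sim_b(x,u)\sim_a(x+u,d)\sim_b(x+u,\ast)
\]
lies in $N$ and witnesses $\Diamond_u p$. Hence $N_v\models\fdetour$.

By (Q1) every centre satisfies $\Q(\fhub\land\fdetour)$ in $M$. The centres form
a class of $\sim_a$, so $\Phi_\Gamma$ is true at each of them.
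\end{proof}

It remains to treat a single agent. For APAL this case is due to \cite{apal}. We
include a direct argument that covers all three logics.

\begin{lemma}\label{single}
If $A=\{a\}$, then satisfiability in APAL, GAL and CAL is decidable.
\end{lemma}

\begin{proof}
Fix a finite set $\Pi$ of atoms, and let $\sigma_t$ be the set of atoms of $\Pi$
that are true at the world $t$. The \emph{profile} of $M_s$ is the pair
$(\sigma_s,\{\sigma_t\mid t\sim_a s\})$. The profiles are exactly the finitely
many pairs $(\sigma,\Sigma)$ with $\sigma\in\Sigma\subseteq\wp(\Pi)$, since such
a pair is realised by the model on $\Sigma$ with the universal relation and the
evident valuation.

We show by induction on formulas over $\Pi$ that truth at $M_s$ is determined by
its profile $(\sigma,\Sigma)$, and can be computed from it. Atoms and Boolean
connectives are immediate.
\begin{itemize}
\item $K_a\phi$ holds if and only if $\phi$ holds at $(\tau,\Sigma)$ for all
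$\tau\in\Sigma$.
\item $[\psi]\phi$ holds if and only if $\psi$ fails at $(\sigma,\Sigma)$, or
$\phi$ holds at $(\sigma,\Sigma')$, where $\Sigma'$ consists of the
$\tau\in\Sigma$ such that $\psi$ holds at $(\tau,\Sigma)$.
\item $\allpub\phi$ holds if and only if $\phi$ holds at every $(\sigma,\Sigma')$
with $\sigma\in\Sigma'\subseteq\Sigma$. Indeed, every true announcement leads to
such a profile, and each such profile is reached by announcing a Boolean formula
that defines $\Sigma'$.
\item $[G]\phi$ and $\allcoal{G}\phi$ each hold if and only if $\phi$ does. The
announcements involved are conjunctions of formulas $K_a\psi$ and $\top$. If
such a conjunction is true at $s$, then it is true throughout the class of $s$,
so announcing it leaves the profile unchanged.
\end{itemize}
To decide whether a formula is satisfiable, let $\Pi$ be its set of atoms and
test all profiles.
\end{proof}

\begin{theorem}\label{main}
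With two or more agents, satisfiability in each of APAL, GAL and CAL is co-RE
hard, and hence is neither decidable nor recursively enumerable. This is so even
for formulas with one occurrence of a quantifier and no public announcement
operator, and in GAL that quantifier may be $[G]$ for any fixed non-empty group
$G$. With one agent, all three satisfiability problems are decidable.
\end{theorem}

\begin{proof}
Suppose that $|A|\geq 2$, and fix a non-empty group $G$ and agents $b\in G$ and
$a\neq b$. Take $\Q$ to be $\allpub$ for APAL, $[G]$ for GAL, and $\allcoal{A}$
for CAL. The formula $\Phi_\Gamma$ is computable from $\Gamma$, and by
Lemmas~\ref{sat2tile} and~\ref{tile2sat} it is satisfiable if and only if
$\Gamma$ tiles $\Z^2$. Now apply Theorem~\ref{berger}. The case $|A|=1$ is
Lemma~\ref{single}.
\end{proof}

\begin{corollary}\label{finite}
With two or more agents, satisfiability in finite models is undecidable for each
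of APAL, GAL and CAL.
\end{corollary}

\begin{proof}
Call a tiling of $\Z^2$ \emph{periodic} if it is invariant under translation by
$(m,0)$ and by $(0,m)$ for some $m>0$. Gurevich and Koryakov \cite{gurevich}
proved that no decidable class of tile sets contains all those that have a
periodic tiling and none of those that have no tiling. If $\Gamma$ has a
periodic tiling, we may take $m$ even. The proof of Lemma~\ref{tile2sat}, with
$(\Z/m\Z)^2$ in place of $\Z^2$, then gives a finite model of $\Phi_\Gamma$. If
$\Gamma$ has no tiling, then $\Phi_\Gamma$ has no model at all, by
Lemma~\ref{sat2tile}. So the class of those $\Gamma$ for which $\Phi_\Gamma$ has
a finite model is undecidable.
\end{proof}

\section{Future work}\label{sec.future}

The reduction applies unchanged to any extension of two-agent epistemic logic by
an operator with properties (Q1) and (Q2), for instance a quantifier over all
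submodels containing the current world. It does not address the following
matters.
\begin{itemize}
\item It gives only a lower bound. It does not tell us whether the three logics
have finitary axiomatizations, a problem discussed in \cite{gk}.
\item For CAL it uses the coalition of all agents. A proper coalition need not
satisfy (Q2), because the reply of the other agents may delete more worlds. The
fragment with proper coalitions only would need a further argument.
\item The announcements in ($\dagger$) have unbounded modal depth and may contain
diamonds. The proof therefore does not carry over to quantifiers restricted to
bounded depth, or to positive announcements \cite{positive}.
\end{itemize}

\end{document}
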